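\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{Optimal teleportation of $n$ qubits using coined quantum walks\\ with an arbitrary coin}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chatterjee, Devrari, Behera and Panigrahi [Quantum Inf. Process. \textbf{19}, 31 (2020)] teleported multi-qubit states by a two-step quantum walk in which the receiver's coin is exactly unbiased. Here, we let this coin have any $N\ge 2^n$ faces with any known probabilities. We construct a position-dependent coin for the sender with which two steps teleport $n$ qubits with the highest fidelity, or the highest probability of exact success, that local operations and classical communication allow. The transfer is perfect precisely when no face has probability above $2^{-n}$. Hence every pure entangled state of Schmidt rank $N$ that can teleport $n$ qubits perfectly can do so with one von Neumann measurement, no ancilla and $n+\log_2N$ classical bits. This cost is exactly optimal in the worst case, even against two-way protocols. Gour's one-qubit theorem [Phys. Rev. A \textbf{70}, 042301 (2004)] thus holds for any number of qubits. We also give a circuit for the new coin, and show that such coins do not always exist in odd dimensions.
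\end{abstract}

\section{Introduction}

Quantum teleportation, introduced by Bennett \emph{et al.} \cite{bennett}, moves an unknown state by means of shared entanglement, one joint measurement and a classical message. In the original protocol the shared state is maximally entangled, and the measurement is made in an orthonormal basis of the sender's two particles.

A coined quantum walk can supply the entanglement by itself, as Wang, Shang and Xue \cite{wang} observed (see also \cite{shang}). Chatterjee \emph{et al.} \cite{chatterjee} worked out the scheme for $n$ qubits on a complete graph with $2^n$ vertices. They ran it on IBM hardware for $n=1$ and on a simulator for $n=2,3$. Their receiver tosses a Hadamard coin. For a two-state coin on the line, Yamagami, Segawa and Konno \cite{yamagami} proved that an unbiased coin is necessary.

A biased coin with $N$ faces produces a partially entangled state of Schmidt rank $N$. Such a state can teleport a $d$-level system perfectly if and only if none of its Schmidt probabilities exceeds $1/d$ \cite{nielsen,morikoshi,gour}. The general proof first concentrates the entanglement by a generalized measurement, which costs an ancilla and a longer message. Gour \cite{gour} sought a single von Neumann measurement with $Nd$ outcomes instead, and found one for every admissible state when $d=2$. For $2<d<N$ his construction needs a set of phases which, as he points out, does not always exist. Later work includes another one-qubit scheme, for states whose two largest Schmidt coefficients agree \cite{chen}, and a probabilistic qutrit scheme with $N=4$ \cite{li}. To our knowledge, Gour's problem has remained open even for two qubits.

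In this paper, we solve it for every number of qubits and every Schmidt rank. The measurement is one step of a quantum walk with a position-dependent coin, followed by a fixed readout. If the bias is too strong for perfect teleportation, the same construction attains both the optimal fidelity and the optimal success probability. These optimal values follow from \cite{vidal,vjn,horodecki}, and the fidelity for $N=d$ was treated by Banaszek \cite{banaszek}. Our contribution is that one von Neumann measurement attains them for every $N$. All results are theoretical and assume ideal gates.

Section \ref{sec:walk} describes the walk. Section \ref{sec:scheme} gives the scheme and the main theorem. Sections \ref{sec:one}, \ref{sec:two} and \ref{sec:n} construct the coins for one, two and $n$ qubits. Section \ref{sec:opt} proves optimality and treats odd dimensions, and Section \ref{sec:end} concludes.

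\section{Coined Quantum Walks on Graphs}\label{sec:walk}

Our graph has vertices $1,\dots,N$, read modulo $N$, and the edge labelled $a$ leads from $k$ to $k+a$. The basis states of a coin are edge labels. One step of the walk consists of a coin operation $C$ followed by the conditional shift $S$,
\begin{equation}
C=\sum_k\ket{k}\bra{k}\otimes U_k,\qquad
S=\sum_{k,a}\ket{k+a}\bra{k}\otimes\ket{a}\bra{a}.
\end{equation}
The unitary $U_k$ may depend on the vertex.

There are two coins. Alice's coin consists of $n\ge1$ qubits and has dimension $d=2^n$. Its labels $j\in\{0,1\}^n$ are read as integers in the shift. Bob's coin has dimension $N\ge d$, and his toss puts it in the state $\sum_k\sqrt{p_k}\ket{k}$, which both parties know. Bob can remove any phases, and faces of probability zero can be omitted. We number the faces so that $p_1\ge\dots\ge p_N>0$. The resource used in \cite{chatterjee} is the case $N=d$, $p_k=1/d$.

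\section{Scheme for Teleportation}\label{sec:scheme}

We list the registers in the order position, Alice's coin, Bob's coin. The walker starts at vertex $0$, and Alice's coin holds the unknown state $\ket{\phi}$. Bob takes the first step, which gives
\begin{equation}
\ket{\psi_1}=\sum_k\sqrt{p_k}\ket{k}\ket{\phi}\ket{k}.
\end{equation}
From now on Alice holds the position register, and only local operations and classical communication (LOCC) are allowed. The parties share $\ket{\chi}=\sum_k\sqrt{p_k}\ket{k}\ket{k}$. Every pure state of Schmidt rank $N$ has this form in suitable local bases, so our results apply to all such states.

Alice takes the second step with coins $U_k$, which gives
\begin{equation}
\ket{\psi_2}=\sum_{k,j}\sqrt{p_k}\,\bra{j}U_k\ket{\phi}\,\ket{k+j}\ket{j}\ket{k}.
\end{equation}
She measures her coin in the computational basis and the position in the Fourier basis $N^{-1/2}\sum_k\omega^{qk}\ket{k}$, where $\omega=e^{2\pi i/N}$. Her step and readout together form a von Neumann measurement with $Nd$ outcomes. She sends the outcome $(q,j)$ to Bob, who applies $\sum_k\omega^{qk}\ket{k}\bra{k}$. Up to a global phase, his unnormalized state is then $N^{-1/2}M_j\ket{\phi}$, where
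\begin{equation}
M_j=\sum_k\sqrt{p_k}\ket{k}\bra{j}U_k .
\end{equation}
He can recover every $\ket{\phi}$ with certainty if and only if each $M_j$ is proportional to an isometry. Since $\operatorname{Tr}M_j^\dagger M_j=1$, this means
\begin{equation}\label{eq:perfect}
\sum_k p_k\,U_k^\dagger\ket{j}\bra{j}U_k=\frac{I}{d}\qquad\text{for all }j.
\end{equation}
For $N=d$ and uniform $p$, Eq.~\eqref{eq:perfect} says that the vectors $U_k^\dagger\ket{j}$ form a quantum Latin square \cite{musto}.

To cover every bias, let $h$ be the least integer in $\{0,\dots,d-1\}$ with $(d-h)p_{h+1}\le\sum_{k>h}p_k$. The value $d-1$ always satisfies this inequality. Define
\begin{equation}\label{eq:lambda}
\tau=\frac{1}{d-h}\sum_{k>h}p_k,\qquad
\lambda=(p_1,\dots,p_h,\underbrace{\tau,\dots,\tau}_{d-h}),\qquad
x_k=\min\{1,p_k/\tau\}.
\end{equation}
Then $p_{h+1}\le\tau$, and the minimality of $h$ gives $p_h>\tau$ if $h\ge1$. So $\lambda$ is a non-increasing probability vector and $\sum_kx_k=d$. If $p_1\le1/d$, then $h=0$, $\tau=1/d$ and $x_k=dp_k$.

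We measure quality by the entanglement fidelity $F$, the fidelity with which half of a maximally entangled $d\times d$ state $\ket{\Phi}$ is teleported. The fidelity averaged over pure inputs is $(dF+1)/(d+1)$ \cite{horodecki}. A \emph{transcript} of a protocol is the list of all messages exchanged in one run.

\begin{theorem}\label{thm:main}
Let $N\ge d=2^n$. For every $p$ there are real orthogonal coins $U_k$, each a linear combination of at most $n+1$ Pauli strings, for which the following statements hold.
\begin{enumerate}
\item[(a)] If $p_1\le1/d$, the walk teleports every $n$-qubit state perfectly, and Bob's corrections are unitary.
\item[(b)] For every $p$, unitary corrections give $F=\frac1d\big(\sum_{i=1}^d\sqrt{\lambda_i}\big)^2$. If Bob adds a local filter, he obtains $\ket{\phi}$ exactly with probability $d\tau$. No LOCC protocol using $\ket{\chi}$ exceeds either value.
\item[(c)] If $p_1=1/d$ or $N<2d$, every perfect LOCC protocol using $\ket{\chi}$ has at least $Nd$ transcripts, which is the number used by the walk.
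\end{enumerate}
\end{theorem}

We first reduce the $d$ conditions in Eq.~\eqref{eq:perfect} to one. Call real matrices $T_a$, $a\in\{0,1\}^n$, a \emph{flip family} if $\bra{j}T_a=s_{ja}\bra{j\oplus a}$ with signs $s_{ja}=\pm1$. For $u\in\mathbb R^d$ put
\begin{equation}\label{eq:Q}
T(u)=\sum_a\braket{a|u}T_a,\qquad Q_j=\sum_as_{ja}\ket{a}\bra{j\oplus a}.
\end{equation}
Each $Q_j$ is a signed permutation matrix, and $\bra{j}T(u)=\bra{u}Q_j$.

\begin{lemma}\label{lem:reduce}
Suppose that a flip family and unit vectors $u_1,\dots,u_N\in\mathbb R^d$ satisfy
\begin{equation*}
\text{(A) every } T(u_k) \text{ is orthogonal},\qquad
\text{(B) } \sum_kx_k\ket{u_k}\bra{u_k}=I .
\end{equation*}
Then the coins $U_k=T(u_k)$ achieve Theorem \ref{thm:main}(a) and both values in Theorem \ref{thm:main}(b).
\end{lemma}

\begin{proof}
We have $M_j=MQ_j$, where $M=\sum_k\sqrt{p_k}\ket{k}\bra{u_k}$. By (B) and Eq.~\eqref{eq:lambda},
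\begin{equation}
\Lambda:=M^\dagger M=\sum_kp_k\ket{u_k}\bra{u_k}
=\tau I+\sum_{k\le h}(p_k-\tau)\ket{u_k}\bra{u_k}.
\end{equation}
For $k\le h$ we have $x_k=1$, so the expectation of (B) in $u_k$ gives $\sum_{l\ne k}x_l\braket{u_l|u_k}^2=0$. Hence $u_1,\dots,u_h$ are orthonormal, and $\Lambda$ has spectrum $\lambda$.

The matrix $V=M\Lambda^{-1/2}$ is an isometry. Bob applies a unitary that agrees with $V^\dagger$ on the range of $V$. This leaves $N^{-1/2}\Lambda^{1/2}Q_j\ket{\phi}$ in a fixed $d$-dimensional subspace of his coin. He then applies $Q_j^\dagger$. The resulting channel has the Kraus operators $K_{qj}=N^{-1/2}Q_j^\dagger\Lambda^{1/2}Q_j$, so
\begin{equation}
F=\frac1{d^2}\sum_{q,j}|\operatorname{Tr}K_{qj}|^2=\frac1d\big(\operatorname{Tr}\Lambda^{1/2}\big)^2 .
\end{equation}
If $p_1\le1/d$, then $\Lambda=I/d$ and this channel is the identity.

In general, Bob may apply the contraction $\sqrt{\tau}\,\Lambda^{-1/2}$ as a filter before $Q_j^\dagger$. On success he holds $\sqrt{\tau/N}\ket{\phi}$. Summing over the $Nd$ outcomes gives the probability $d\tau$.
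\end{proof}

\section{Single-Qubit Teleportation}\label{sec:one}

For one qubit we recover Gour's result, using his idea of closing a polygon \cite{gour}. We state the step with an extra parameter $\mu$, which will be needed for $n$ qubits.

\begin{lemma}\label{lem:plane}
Let $y_1,\dots,y_r\in[0,1]$ have sum $1+\mu$, where $0\le\mu\le1$. Let $e,f$ be real orthonormal vectors. Then there are unit vectors $u_i$ in their real span with
\begin{equation}
\sum_iy_i\ket{u_i}\bra{u_i}=\ket{e}\bra{e}+\mu\ket{f}\bra{f}.
\end{equation}
\end{lemma}

\begin{proof}
The list $y_1,\dots,y_r,1-\mu$ has sum $2$. Take the first term at which the running sum is at least $1$. The sum of the earlier terms, this term, and the sum of the later terms are each at most $1$. They are therefore the sides of a possibly degenerate triangle. Subdividing its sides gives a closed polygon in the complex plane whose side lengths are the terms of the list. After a rotation, we obtain angles $\theta_l$ with $\sum_ly_l\exp(2i\theta_l)=1-\mu$.

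Put $u_l=e\cos\theta_l+f\sin\theta_l$. In the basis $(e,f)$ we have $\ket{u_l}\bra{u_l}=\frac12(I+Z\cos2\theta_l+X\sin2\theta_l)$. The weighted sum is $\frac{1+\mu}{2}I+\frac{1-\mu}{2}Z=\operatorname{diag}(1,\mu)$.
\end{proof}

Let
\begin{equation}
J=XZ=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
\end{equation}
The matrices $T_0=I$ and $T_1=J$ form a flip family, and $T(u)$ is a rotation for every unit vector $u$. This gives (A). Lemma \ref{lem:plane} with $y_k=x_k$ and $\mu=1$ gives (B).

\section{Two-Qubit Teleportation}\label{sec:two}

\subsection{Theoretical Description}

For two qubits we use the flip family
\begin{equation}\label{eq:two}
T_{00}=I\otimes I,\qquad T_{01}=Z\otimes J,\qquad T_{10}=J\otimes I,\qquad T_{11}=X\otimes J.
\end{equation}
The last three matrices are antisymmetric, square to $-I$ and anticommute, like the quaternion units. Thus $T(u)$ is again orthogonal for every unit vector $u$, and any real solution of (B) can be used. Section \ref{sec:n} constructs one for every $p$.

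\subsection{Implementation and Results}\label{sec:example}

Take five vertices and $p=(5,5,5,5,4)/24$. In the basis $00,01,10,11$, let
\begin{equation}
u_{1,2}=\frac{(1,\pm\sqrt6,\sqrt3,0)}{\sqrt{10}},\qquad
u_{3,4}=\frac{(1,0,-\sqrt3,\pm\sqrt6)}{\sqrt{10}},\qquad
u_5=(1,0,0,0).
\end{equation}
In $\sum_kp_k\ket{u_k}\bra{u_k}$ the off-diagonal entries cancel, and each diagonal entry is $1/4$. The coins $T(u_k)$ therefore teleport every two-qubit state perfectly with $20$ possible messages. Table \ref{tab:two} lists Bob's final corrections.

\begin{table}[ht]
\centering
\caption{Alice's coin outcome and the operation that Bob applies after undoing $V=2M$.}\label{tab:two}
\medskip
\begin{tabular}{|c|c|}
\hline
$j$ & $Q_j^\dagger$\\
\hline
$00$ & $\operatorname{diag}(1,-1,-1,-1)$\\
$01$ & $(I\otimes X)\operatorname{diag}(1,1,-1,1)$\\
$10$ & $(X\otimes I)\operatorname{diag}(1,1,1,-1)$\\
$11$ & $(X\otimes X)\operatorname{diag}(1,-1,1,1)$\\
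\hline
\end{tabular}
\end{table}

\section{$n$-Qubit Teleportation}\label{sec:n}

\subsection{Theoretical Description}

The last two sections used the complex numbers and the quaternions, which play a similar role in the remote preparation of real states \cite{zeng}. This approach stops at three qubits. By Hurwitz's theorem \cite{hurwitz}, a linear map from $\mathbb R^d$ to real $d\times d$ matrices can send all unit vectors to orthogonal matrices only if $d\in\{1,2,4,8\}$.

We avoid this obstruction by placing the coordinates on a binary tree. We show that (A) can be met for all unit vectors supported on a single path, and that such vectors suffice for (B).

Let $W_m$ be the set of binary words of length less than $m$, so that $|W_m|=2^m-1$. For $m\ge1$ it contains the empty word $\varepsilon$, which is the root of the tree. Consider the real space with orthonormal basis $e_*$ and $e_w$, $w\in W_m$. A \emph{path vector} is a linear combination of $e_*$ and of vectors $e_w$ whose words are all prefixes of one word.

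The next lemma glues planar solutions together, an idea also used in the spectral tetris construction of frames \cite{tetris}. Here they are glued along a balanced tree, as in a Haar basis.

\begin{lemma}\label{lem:tree}
Let $m\ge0$, and let finitely many numbers $y_k\in[0,1]$ have sum $2^m-1+\mu$, where $0\le\mu\le1$. Then there are unit path vectors $u_k$ with
\begin{equation}\label{eq:tree}
\sum_ky_k\ket{u_k}\bra{u_k}=\mu\ket{e_*}\bra{e_*}+\sum_{w\in W_m}\ket{e_w}\bra{e_w}.
\end{equation}
\end{lemma}

\begin{proof}
For $m=0$, take $u_k=e_*$ for all $k$. Assume the claim for $m$, put $D=2^m-1$, and let the $y_k$ have sum $2^{m+1}-1+\mu=2D+1+\mu$.

Starting from the empty set, add indices to a set $L_0$ until their total weight is at least $D$. Since each $y_k\le1$, this weight is $D+\mu_0$ with $0\le\mu_0<1$. The unused indices have total weight greater than $D$. From them we form in the same way a set $L_1$ of weight $D+\mu_1$, with $0\le\mu_1<1$. The set $L$ of remaining indices satisfies
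\begin{equation}
\mu_0+\mu_1+\sum_{k\in L}y_k=1+\mu .
\end{equation}
By Lemma \ref{lem:plane}, there are unit vectors $f_0$, $f_1$ and $u_k$ ($k\in L$) in the span of $e_\varepsilon$ and $e_*$ such that
\begin{equation}\label{eq:top}
\sum_{b=0}^1\mu_b\ket{f_b}\bra{f_b}+\sum_{k\in L}y_k\ket{u_k}\bra{u_k}
=\ket{e_\varepsilon}\bra{e_\varepsilon}+\mu\ket{e_*}\bra{e_*}.
\end{equation}
For $b=0,1$, apply the induction hypothesis to $L_b$, and map the resulting vectors by $e_*\mapsto f_b$, $e_w\mapsto e_{bw}$. This map is an isometry. It takes path vectors to path vectors, because $\varepsilon$ is a prefix of every word. The images $u_k$ satisfy
\begin{equation}\label{eq:sub}
\sum_{k\in L_b}y_k\ket{u_k}\bra{u_k}=\mu_b\ket{f_b}\bra{f_b}+\sum_{w\in W_m}\ket{e_{bw}}\bra{e_{bw}}.
\end{equation}
Add Eq.~\eqref{eq:top} and both cases of Eq.~\eqref{eq:sub}. The terms $\mu_b\ket{f_b}\bra{f_b}$ cancel, leaving Eq.~\eqref{eq:tree} for $m+1$.
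\end{proof}

Now take $m=n$. Identify $e_*$ with $\ket{0\cdots0}$, and $e_w$ with the $n$-qubit basis state $\ket{w\,1\,0\cdots0}$. Every $n$-bit string occurs exactly once, since a nonzero string has a unique last $1$. Put $E_0=Z$ and $E_1=X$. For a word $w=w_1\cdots w_\ell$ with $0\le\ell<n$, define
\begin{equation}\label{eq:T}
T_*=I^{\otimes n},\qquad
T_w=E_{w_1}\otimes\cdots\otimes E_{w_\ell}\otimes J\otimes I^{\otimes(n-\ell-1)}.
\end{equation}
These are Jordan--Wigner strings \cite{jw} in which the path chooses between $Z$ and $X$ on each qubit. For $n=2$ they are the matrices of Eq.~\eqref{eq:two}.

\begin{lemma}\label{lem:pauli}
The matrices in Eq.~\eqref{eq:T} form a flip family, and $T(u)$ is orthogonal for every unit path vector $u$.
\end{lemma}

\begin{proof}
Up to signs, $X$ and $J$ flip a bit, while $Z$ and $I$ do not. So $T_w$ flips exactly the bits marked by $w10\cdots0$, and we have a flip family.

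Each $T_w$ has one factor $J$, and its other factors are symmetric involutions. Hence $T_w^{\mathsf T}=-T_w$ and $T_w^2=-I$. Let $w$, of length $\ell$, be a proper prefix of $w'$. On the first $\ell$ qubits, $T_w$ and $T_{w'}$ have equal factors. On qubit $\ell+1$ their factors are $J$ and one of $X,Z$, which anticommute. On the remaining qubits $T_w$ is the identity. Therefore $T_wT_{w'}=-T_{w'}T_w$.

For a unit path vector $u$, write $T(u)=cI+B$, where $c=\braket{e_*|u}$. The relations above give $B^{\mathsf T}=-B$ and $B^2=-(1-c^2)I$. Thus $T(u)^{\mathsf T}T(u)=c^2I-B^2=I$.
\end{proof}

Lemma \ref{lem:tree} with $m=n$, $\mu=1$ and $y_k=x_k$ gives unit path vectors satisfying (B). Each has at most $n+1$ nonzero coordinates. Lemma \ref{lem:pauli} gives (A). By Lemma \ref{lem:reduce}, this proves Theorem \ref{thm:main}(a) and shows that both values in Theorem \ref{thm:main}(b) are attained.

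\subsection{Implementation and Results}

The coins are found from $p$ by forming partial sums and solving one triangle for each of the $d-1$ nodes of the tree. They also have short circuits. We use the standard way of rotating a combination of anticommuting strings onto a single string \cite{izmaylov}.

\begin{proposition}
If $N=2^r$, Alice's coin operation $\sum_k\ket{k}\bra{k}\otimes U_k$ can be implemented without ancillas by one-qubit gates and at most $(4n-3)N+4(n-1)$ CNOT gates.
\end{proposition}

\begin{proof}
Let $\Gamma_\ell=Z^{\otimes(\ell-1)}\otimes J\otimes I^{\otimes(n-\ell)}$ for $1\le\ell\le n$. The rotation $G=e^{\pi J/4}$ commutes with $J$ and satisfies $GZG^{-1}=X$. Suppose that $u_k$ lies on the path of a word $w$ of length $n-1$, and put $G_w=G^{w_1}\otimes\cdots\otimes G^{w_{n-1}}\otimes I$. Then
\begin{equation}
U_k=G_w\Big(c_0I+\sum_{\ell=1}^nc_\ell\Gamma_\ell\Big)G_w^{-1}
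\end{equation}
for a real unit vector $c$.

The product $\Gamma_\ell\Gamma_{\ell+1}$ acts as $X\otimes J$ on qubits $\ell,\ell+1$. Conjugation by $R_\ell=\exp(\theta_\ell\Gamma_\ell\Gamma_{\ell+1}/2)$ sends $\Gamma_\ell$ to $\Gamma_\ell\cos\theta_\ell+\Gamma_{\ell+1}\sin\theta_\ell$ and fixes $\Gamma_1,\dots,\Gamma_{\ell-1}$. If $\theta_0,\dots,\theta_{n-1}$ are spherical coordinates of $c$, it follows that
\begin{equation}
U_k=G_w\,R_{n-1}\cdots R_1\,e^{\theta_0\Gamma_1}\,R_1^{-1}\cdots R_{n-1}^{-1}\,G_w^{-1}.
\end{equation}
This is a product of $2n-1$ one-qubit and $2n-2$ two-qubit Pauli rotations, in which only the angles depend on $k$. Each two-qubit rotation reduces to a one-qubit rotation by fixed gates, of which two are CNOTs. A one-qubit rotation about a fixed axis, with an angle that depends on $r$ control qubits, can be implemented with $2^r$ CNOTs \cite{mottonen}. Adding these counts gives the bound.
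\end{proof}

As an example, suppose that Bob's coin has four qubits, and that his miscalibrated Hadamard gates give $0$ with probability $0.59$ on each. Since $0.59^4<1/8$, the walk still teleports every three-qubit state perfectly, including the GHZ and W states, with seven classical bits.

\section{Optimality and Limits of the Scheme}\label{sec:opt}

We use the following theorem of Jonathan and Plenio \cite{jp}. Suppose that LOCC turns a pure state with Schmidt probabilities $p$ into pure states with Schmidt probabilities $\nu^{(t)}$, which occur with probabilities $\pi_t$. If all the Schmidt probabilities are in non-increasing order, then
\begin{equation}\label{eq:jp}
\sum_t\pi_t\sum_{i\le l}\nu^{(t)}_i\ \ge\ \sum_{i\le l}p_i\qquad\text{for every }l.
\end{equation}
In the next two subsections, Alice's input is half of $\ket{\Phi}$ and the other half is a reference system $R$. The initial state is $\ket{\Psi}=\ket{\Phi}\otimes\ket{\chi}$. Across the cut between Bob and everything else, its Schmidt probabilities are $p$.

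\subsection{Fidelity and Success Probability}

The upper bounds in Theorem \ref{thm:main}(b) are instances of the results of \cite{vidal,vjn}. We include a short derivation.

At the end of any protocol, let the parties measure all registers except $R$ and Bob's output, including any that they discarded. The two remaining registers are then in a pure state with Schmidt probabilities $\nu^{(t)}\in\mathbb R^d$. Let $\bar\nu=\sum_t\pi_t\nu^{(t)}$.

By Eq.~\eqref{eq:jp}, the $l$-th partial sum of $\bar\nu$ is at least that of $\lambda$ for $l\le h$. For $h\le l\le d$, the partial sums of $\bar\nu$ are concave in $l$, those of $\lambda$ are affine, and both end at $1$. Hence $\bar\nu$ majorizes $\lambda$.

A pure state with Schmidt probabilities $\nu$ has fidelity at most $g(\nu)=\frac1d\sum_{i,i'}\sqrt{\nu_i\nu_{i'}}$ with $\ket{\Phi}$. The function $g$ is symmetric and concave, so
\begin{equation}
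F\le\sum_t\pi_t\,g(\nu^{(t)})\le g(\bar\nu)\le g(\lambda).
\end{equation}
If a protocol teleports exactly with probability $P$, each successful branch ends in $\ket{\Phi}$ and has $\nu^{(t)}_d=1/d$. Therefore $P/d\le\bar\nu_d\le\lambda_d=\tau$. This completes the proof of Theorem \ref{thm:main}(b).

\subsection{Classical Communication}

Gour \cite{gour} showed that Alice needs $Nd$ messages if no entanglement survives the teleportation, and that none survives when $N<2d$. We adapt his argument to two-way protocols and to the case $p_1=1/d$.

Consider a perfect protocol, and fix the value of any shared randomness. Let both parties keep the environments of their operations. Each transcript $t$ then corresponds to a product operator $A_t\otimes B_t$, and $\sum_tA_t^\dagger A_t\otimes B_t^\dagger B_t=I$. Since $R$ and the output end in the pure state $\ket{\Phi}$,
\begin{equation}\label{eq:branch}
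(A_t\otimes B_t)\ket{\Psi}=\sqrt{\pi_t}\,\ket{\Phi}\otimes\ket{\eta_t},
\end{equation}
where $\ket{\eta_t}$ is a state of the other registers of Alice and Bob.

In both cases of Theorem \ref{thm:main}(c), every $\ket{\eta_t}$ with $\pi_t>0$ is a product state. If $N<2d$, this holds because product operators cannot increase the Schmidt rank, so $d$ times the Schmidt rank of $\ket{\eta_t}$ is at most $N$. If $p_1=1/d$, let $\sigma_t$ be the largest Schmidt probability of $\ket{\eta_t}$. Eq.~\eqref{eq:jp} with $l=1$ gives $\sum_t\pi_t\sigma_t/d\ge1/d$, which forces $\sigma_t=1$.

Now move $R$ to Bob's side of the cut. Each vector in Eq.~\eqref{eq:branch} is a product across the new cut, and hence so is each term of
\begin{equation}
\ket{\Psi}=\sum_t(A_t^\dagger\otimes B_t^\dagger)(A_t\otimes B_t)\ket{\Psi}.
\end{equation}
Across this cut $\ket{\Psi}$ has Schmidt rank $Nd$. The sum therefore has at least $Nd$ terms, which completes the proof of Theorem \ref{thm:main}.

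For every $N\ge d$ there is a coin with $p_1=1/d$, obtained by making the other $N-1$ probabilities equal. Thus the worst-case cost of perfect $n$-qubit teleportation, over all admissible states of Schmidt rank $N$, is exactly $N2^n$ messages, or $n+\log_2N$ bits.

For comparison, suppose that Alice first concentrates $\ket{\chi}$ to $\ket{\Phi}$, then makes a Bell measurement, and reports both outcomes. Take $N=d+1$ and $p_1<1/d$. Bob's reduced state is $\rho=\sum_t\pi_t\Pi_t/d$, with one projector $\Pi_t$ of rank $d$ for each concentration outcome. The matrix $I-d\rho=\sum_t\pi_t(I-\Pi_t)$ has rank $d+1$, so there are at least $d+1$ such outcomes. This method therefore needs at least $(d+1)d^2$ messages, or about $3n$ bits. The walk needs $(d+1)d$ messages, or about $2n$ bits. In the example of Section \ref{sec:example}, the two counts are $80$ and $20$.

\subsection{Odd Dimensions}

The walk and Eq.~\eqref{eq:perfect} make sense for every $d$, but Theorem \ref{thm:main}(a) does not extend to every $d$.

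\begin{proposition}
Let $d\ge3$ be odd and $N=d+1$. Let $d-2$ faces have probability $1/d$, and let the other three have probability $2/(3d)$. Then no unitaries $U_k$ satisfy Eq.~\eqref{eq:perfect}.
\end{proposition}

\begin{proof}
Suppose that they do, and call the last three faces $\alpha,\beta,\gamma$. Fix $j$, put $v_k=U_k^\dagger\ket{j}$, and let $A$ be the $d\times(d+1)$ matrix with columns $\sqrt{dp_k}\,v_k$. Then $AA^\dagger=I$, so $A^\dagger A=I-\ket{z}\bra{z}$ for a unit vector $z$ with $Az=0$. The diagonal entries give $|z_k|^2=1/3$ on the last three faces and $z_k=0$ on the others. The off-diagonal entries then give $|\braket{v_\alpha|v_\beta}|=1/2$.

Multiplying the rows of the $U_k$ by phases does not affect Eq.~\eqref{eq:perfect}. We may therefore assume that $Az=0$ reads $v_\alpha+v_\beta+v_\gamma=0$ for every $j$. Then $\operatorname{Re}\braket{v_\alpha|v_\beta}=-1/2$, and so $\braket{v_\alpha|v_\beta}=-1/2$.

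It follows that $H=U_\alpha U_\beta^\dagger$ has the real trace $-d/2$. Also $U_\alpha+U_\beta+U_\gamma=0$, so both $H$ and $I+H$ are unitary. Every eigenvalue of $H$ is thus $e^{\pm2\pi i/3}$. A real trace requires the two values to have equal multiplicities, which is impossible for odd $d$.
\end{proof}

This obstruction concerns the walk of Section \ref{sec:scheme}. It does not exclude other von Neumann measurements.

\section{Conclusion}\label{sec:end}

We have shown that a two-step coined quantum walk teleports $n$ qubits optimally for every known state of a receiver's coin with $N\ge2^n$ faces. The sender compensates for the bias with a position-dependent coin built from Pauli strings on a binary tree. In particular, a pure state that can teleport $n$ qubits perfectly never has to be concentrated first. One von Neumann measurement suffices, and its cost of $n+\log_2N$ bits cannot be lowered in the worst case. We leave open whether the walk succeeds for all admissible coins in even dimensions other than powers of two, and whether some von Neumann measurement always suffices when $d$ is not a power of two.

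\end{document}
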